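\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\cI}{\mathscr I}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cL}{\mathscr L}
\newcommand{\cU}{\mathscr U}
\newcommand{\cH}{\mathscr H}
\newcommand{\two}{\mathbf 2}
\newcommand{\rest}{{\restriction}}
\newcommand{\Gen}{{\rm Gen}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

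\begin{document}

\title{The hierarchy of weak diamonds under CH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $k\ge2$, GCH is consistent with the weak diamond
holding for $k$ colours and failing for $k+1$ colours. More generally, we
decide under CH whether one parametrized weak diamond implies another,
unless both have evaluation $\aleph_0$. The principles of evaluation
$\aleph_0$ turn out to contain a copy of the Rudin--Keisler order on
$P$-points. The tool is a preservation theorem for countable support
iterations that add no reals.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Given a family of guessing principles, one wants to know which of them imply
which. A basic family below Jensen's $\diamondsuit$ is that of the weak
diamonds. Devlin and Shelah \cite{DS} showed that
$2^{\aleph_0}<2^{\aleph_1}$ gives the weak diamond for two colours. Shelah
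\cite[Ch.~VIII, \S4]{Sh} showed that even GCH does not give it for three;
see \cite{Sh638} for a condition under which the number of colours can be
raised.

Moore, Hru\v s\'ak and D\v zamonja \cite{MHD} placed these principles in a
general scheme. An \emph{invariant} is a triple $\bbA=(A,B,E)$ such that
$|A|,|B|\le2^{\aleph_0}$, $E\subseteq A\times B$, every $a\in A$ is related
to some $b\in B$, and no $b$ is related to all $a$. Its \emph{evaluation}
$\ev\bbA$ is the least size of a set $X\subseteq B$ such that every $a$ is
related to a member of $X$. The principle $\Phi(\bbA)$ says:
\begin{quote}
for every $F:{}^{<\omega_1}2\to A$ there is $g:\omega_1\to B$ such that, for
every $f:\omega_1\to2$, the set
$\{\delta:F(f\rest\delta)\mathrel{E}g(\delta)\}$ is stationary.
\end{quote}
When $A=B$ one writes $(A,E)$. Thus $\Phi(k,=)$ is the weak diamond for $k$
colours.

Our subject is the implication problem in the presence of CH: when does
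$\Phi(\bbB)$ imply $\Phi(\bbA)$? A Tukey reduction is a sufficient condition
\cite{MHD}. Non-implications are harder. Shelah's model satisfies
$\Phi(2,=)$ simply because it satisfies CH, and this says nothing about
stronger principles. Mildenberger and Shelah \cite{MS} preserve a weak
diamond along an iteration without new reals, but for Borel functions $F$.
As far as we know, it has remained open whether $\Phi(3,=)$ implies
$\Phi(4,=)$, and whether $\Phi(\omega,<)$ implies $\Phi(\omega,=)$. We prove
the following.

\begin{theorem}\label{A}
\begin{enumerate}
\item Assume CH. If $\ev\bbA<\ev\bbB$, or if
$\ev\bbA=\ev\bbB\ne\aleph_0$, then $\Phi(\bbB)$ implies $\Phi(\bbA)$.
\item Assume GCH and $\ev\bbA\ge3$. There is a proper $\aleph_2$-c.c.\
forcing which adds no reals and forces: GCH holds, $\Phi(\bbA)$ fails, and
$\Phi(\bbB)$ holds for every $\bbB$ with $\ev\bbB<\ev\bbA$.
\end{enumerate}
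\end{theorem}

This leaves the case where both evaluations are $\aleph_0$, and there the
evaluation is not enough. Ideals below are proper and contain the finite
sets. For an ideal $\cI$ on $\omega$ we write $\Phi(\cI)$ for
$\Phi(\cI,\omega,\not\ni)$. For ideals $\cI$ on $X$ and $\cJ$ on $Y$, the
Kat\v etov relation $\cI\le_K\cJ$ means that some $h:Y\to X$ has
$h^{-1}[I]\in\cJ$ for all $I\in\cI$. One calls $\cJ$ \emph{$K$-uniform} if
$\cJ\rest C\le_K\cJ$ for every $C\notin\cJ$.

\begin{theorem}\label{B}
Assume GCH. Let $\cI,\cJ$ be ideals on $\omega$, where $\cJ$ is either dual
to a $P$-point or a $K$-uniform $F_\sigma$ ideal. Then $\cI\le_K\cJ$ if and
only if ``$\Phi(\cJ)$ implies $\Phi(\cI)$'' holds in every forcing extension
with the same reals.
\end{theorem}

Theorem \ref{A}(1) is elementary and in part known. In Theorem \ref{A}(2),
the case $\ev\bbA=3$ is essentially Shelah's theorem, and the case
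$\ev\bbA=\aleph_1$ is within reach of his $\aleph_1$-completeness systems.
What we claim as new is the range $4\le\ev\bbA\le\aleph_0$ and Theorem
\ref{B}.

The method comes from Golshani and Shelah \cite{GS}, who derive ``no new
reals'' at limit stages from two demands. The first is that finitely many
conditions with the same trace on a countable model can be extended so as to
have the same trace again. The second concerns a set of intermediate models.
This set may shrink during the induction provided that it stays large, and a
game secures its largeness at limits. We apply the second idea to the objects
of the first: what shrinks, and is kept large by a game, is the set of
conditions itself. We then use the surviving conditions to prove a weak
diamond.

The device of treating many conditions two at a time along a binary tree of
models is Shelah's \cite[Ch.~VIII, \S4]{Sh}; see also \cite{EMM}. For a
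finite set of conditions, our preservation theorem is close to one stated,
with a sketch of proof, in \cite[\S3]{GS}. Our iterands are variants of the
first examples in \cite[\S5]{GS}. No result of \cite{GS} is used in the
proofs.

Here is the plan. Section \ref{prelim} fixes notation and collects what we
need about towers of models. Section \ref{obst} proves the implications that
no forcing can break, and explains the difficulties in breaking the others.
Section \ref{pres} contains the preservation theorem, and Section \ref{ex}
gives forcing notions and families of large sets to which it applies. In
Section \ref{final} we prove Theorems \ref{A} and \ref{B}.

\section{Some preliminaries}\label{prelim}

It is convenient to restate $\Phi(\bbA)$ in terms of its failure.

\begin{definition}
\begin{enumerate}
\item A \emph{list system} on $B$ is a family $\cI$ of proper subsets of $B$
which covers $B$, where $|B|,|\cI|\le2^{\aleph_0}$.
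\item A set is \emph{$\cI$-small} if it is contained in a member of $\cI$.
Let $\ev\cI$ be the least size of a subset of $B$ that is not small.
\item A \emph{decoder} for $\cI$ is a map $F:{}^{<\omega_1}\omega\to\cI$
such that for every $g:\omega_1\to B$ there is $f:\omega_1\to\omega$ with
$g(\delta)\in F(f\rest\delta)$ for club many $\delta$.
\item $\Phi(\cI)$ says that $\cI$ has no decoder.
\end{enumerate}
\end{definition}

Countably many functions $f_n:\omega_1\to\omega$ can be coded by one
$f:\omega_1\to2$, in such a way that for limit $\delta$ the function
$f\rest\delta$ determines all $f_n\rest\delta$ uniformly. So the change from
${}^{<\omega_1}2$ to ${}^{<\omega_1}\omega$ is harmless. An invariant
$(A,B,E)$ has the same principle and the same evaluation as the list system
formed by the sets $\{b:\neg(a\mathrel{E}b)\}$, $a\in A$, and we identify
the two. For $(\kappa,=)$ the small sets are the proper subsets of $\kappa$.
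For $(\omega,<)$ they are the finite sets.

Our forcing notions are separative, and $q\ge p$ means that $q$ is stronger.
Thus $q\ge p$ iff $q$ forces $p$ into the generic filter $\dot G$. All
iterations $\bar\bbQ=\langle\bbP_i,\dot\bbQ_i:i<\ell g(\bar\bbQ)\rangle$
have countable support. A forcing is \emph{NNR} if it adds no new countable
subsets of $V$. For proper forcing this is the same as adding no reals. Fix
a large regular $\chi$. A \emph{model} is a countable elementary submodel of
$(H(\chi),\in)$ containing the forcing or iteration under discussion.

\begin{definition}
Let $M$ be a model and $\bbP\in M$.
\begin{enumerate}
\item $\Gen(M,\bbP)$ is the set of filters on $\bbP\cap M$ that meet every
dense open subset of $\bbP$ lying in $M$. A \emph{bound} of a set of
conditions is a condition above all its members.
\item The \emph{trace} of $q\in\bbP$ is $q^M=\{p\in\bbP\cap M:p\le q\}$. We
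call $q$ \emph{complete} for $M$ if $q^M\in\Gen(M,\bbP)$.
\item A \emph{tower} is a nonempty countable set $t$ of models, linearly
ordered by $\in$, such that $t\cap M\in M$ for all $M\in t$.
\item A condition is a \emph{master condition} for $t$ if it is
$(M,\bbP)$-generic for all $M\in t$. It is \emph{complete} for $t$ if it is
complete for all $M\in t$. A filter $G$ is \emph{generic along} $t$ if
$G\cap M\in\Gen(M,\bbP)$ for all $M\in t$.
\item $\bbP$ is \emph{tower-proper} if, for every tower $t$, every
$p\in\bbP\cap\min t$ extends to a master condition for $t$.
\end{enumerate}
\end{definition}

Two observations will be used without comment. If $X\subseteq\bbP\cap M$
meets every dense open set in $M$, then all bounds of $X$ are complete for
$M$ and have the same trace. If $K\in\Gen(M,\bbP)$ is contained in a filter
$G$, then $G\cap M=K$.

\begin{fact}[see \cite{Sh}, \cite{Ab}, \cite{Ba}]\label{fact}
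Let $\bar\bbQ$ be an iteration of proper forcings.
\begin{enumerate}
\item Let $i\le j$ belong to a model $M$. Let $q$ be $(M,\bbP_i)$-generic
and force that $\dot p\in\bbP_j\cap M$ and $\dot p\rest i\in\dot G$. Then
some $(M,\bbP_j)$-generic $q'$ with $q'\rest i=q$ forces $\dot p\in\dot G$.
\item If CH holds, the length is $\omega_2$ and the iterands have size
$\aleph_1$, then $\bbP_{\omega_2}$ is $\aleph_2$-c.c.\ and each $\bbP_i$,
$i<\omega_2$, has a dense subset of size at most $\aleph_1$.
\item In $V[G_i]$, the quotient of the iteration by $G_i$ is equivalent to
the countable support iteration of the remaining iterands.
\end{enumerate}
\end{fact}

The next lemma is Shelah's preservation theorem for $(<\omega_1)$-properness
\cite[Ch.~V]{Sh}. We recall the proof because the length of our towers need
not belong to their first model.

\begin{lemma}\label{tower}
Let $\bar\bbQ$ be an iteration of tower-proper forcings, $t$ a tower, and
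$i\le j$ members of $\min t$. Suppose that $q\in\bbP_i$ is a master
condition for $t$ and forces $\dot p\in\bbP_j\cap\min t$ and
$\dot p\rest i\in\dot G$. Then some master condition $q'\in\bbP_j$ for $t$
satisfies $q'\rest i=q$ and forces $\dot p\in\dot G$.
\end{lemma}

\begin{proof}
We induct on $j$, and for fixed $j$ on the order type of $t$. Assume $i<j$.
If $j=j'+1$, apply the lemma to $j'$. Then use tower-properness of
$\bbQ_{j'}$ in $V[G_{j'}]$, for the tower $\{M[G_{j'}]:M\in t\}$.

Let $j$ be a limit. The induction hypothesis gives:
\begin{enumerate}
\item[$(*)$] Let $t'\in M$ be a tower shorter than $t$, with $i'\le j$ in
$\min t'$. Let $G\subseteq\bbP_{i'}$ be generic over $V$, over $M$, and
along $t'$. Then every $p\in\bbP_j\cap\min t'$ with $p\rest i'\in G$ extends
to a master condition $p'\in M$ for $t'$ with $p'\rest i'\in G$.
\end{enumerate}
Indeed, $G$ contains a master condition for $t'$ above $p\rest i'$. So a
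suitable $p'$ exists in $V$, and by elementarity in $M[G]\cap V=M$.

If $t$ has a last element $M$, apply $(*)$ to $t\cap M$ (if this is
nonempty), and then Fact \ref{fact}(1) to $M$. Otherwise choose
$\min t=M_0\in M_1\in\cdots$ cofinal in $t$, and $i=i_0\le i_1\le\cdots$
cofinal in $j\cap\bigcup t$ with $i_n\in M_n$. Starting from $q$ and
$\dot p$, we choose $q_n\in\bbP_{i_n}$ and $\bbP_{i_n}$-names $\dot p_n$.
Here $q_n$ is a master condition for $t\setminus M_n$, and it forces that
$\dot p_n\in\bbP_j\cap M_n$, that $\dot p_n\rest i_n\in\dot G$, and that
$\dot p_n$ is generic for all members of $t\cap M_n$.

We get $\dot p_{n+1}\ge\dot p_n$ from $(*)$ for the tower
$(t\cap M_{n+1})\setminus M_n$ and the model $M_{n+1}$. We then get
$q_{n+1}$, with $q_{n+1}\rest i_n=q_n$, from the lemma for $i_{n+1}<j$. The
union of the $q_n$ forces each $\dot p_n$ into $\dot G$, because the support
of $\dot p_n$ lies below $\sup_l i_l$. So it is as required.
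\end{proof}

\begin{lemma}\label{complete}
Let $\bar\bbQ$, $t$, $i\le j$ be as above, and suppose that $\bbP_j$ is NNR.
\begin{enumerate}
\item Every $p\in\bbP_j\cap\min t$ has an extension complete for $t$.
\item If $t\in M$ and $G\in\Gen(M,\bbP_i)$ is generic along $t$, then $G$
contains a condition complete for $t$.
\item Let $M,G$ be as in (2), and let $v\in\bbP_j\cap\min t$ satisfy
$v\rest i\in G$. Then there is $u\in\bbP_j\cap M$, complete for $t$, with
$u\ge v$ and $u\rest i\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both $\bbP_i$ and $\bbP_j$, the conditions deciding
$\dot G\cap\bigcup t$ form a dense open set. A master condition for $t$ in
this set is complete for $t$, and so (1) follows from Lemma \ref{tower}. For
(2), take a member $q$ of $G$ in this set. Its trace on each $M'\in t$ is
$G\cap M'$.

For (3), this $q$ is above $v\rest i$. By Lemma \ref{tower} and
elementarity, there is a master condition $q'\in\bbP_j\cap M$ for $t$ with
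$q'\ge v$ and $q'\rest i=q$. The restrictions $u\rest i$ of those $u\ge q'$
which decide $\dot G\cap\bigcup t$ are dense above $q$. So $G$ contains such
a restriction, with $u\in M$.
\end{proof}

\section{Obstacles for separating weak diamonds}\label{obst}

We begin with the implications that do hold. Lemma \ref{pull} is the Tukey
argument of \cite{MHD}. For $k=2$, Lemma \ref{impl}(2) is a theorem of
Abraham presented in \cite{MHD}, and our proof follows the same idea.

\begin{lemma}\label{pull}
Let $\cI,\cJ$ be list systems on $B,B'$. Let $h:B'\to B$ be such that
$h^{-1}[I]$ is $\cJ$-small for all $I\in\cI$. Then $\Phi(\cJ)$ implies
$\Phi(\cI)$.
\end{lemma}

\begin{proof}
If $F$ is a decoder for $\cI$, let $F'(x)\in\cJ$ contain $h^{-1}[F(x)]$. A
function $f$ that works for $F$ and $h\circ g$ works for $F'$ and $g$.
\end{proof}

\begin{lemma}\label{impl}
Let $\cI$ be a list system on $B$.
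\begin{enumerate}
\item If $\ev\cI\le\kappa\le\omega$, then $\Phi(\kappa,=)$ implies
$\Phi(\cI)$.
\item If $2\le k<\omega$ and $k\le\ev\cI$, then $\Phi(\cI)$ implies
$\Phi(k,=)$.
\item If CH holds and $\ev\cI$ is infinite, then $\Phi(\cI)$ implies
$\Phi(\omega,<)$.
\item $\diamondsuit$ implies $\Phi(\cI)$. The converse holds if CH holds and
$\ev\cI=\aleph_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{pull} to a map $h:\kappa\to B$ whose range is not
small.

(2) Suppose that $F$ takes values in $k$, and that for each
$g:\omega_1\to k$ some $f$ has $g(\delta)\ne F(f\rest\delta)$ on a club. We
may assume $B\subseteq{}^\omega2$. Let $\langle h_n:n<\omega\rangle$ list
the continuous maps from ${}^\omega2$ to $k$. Given $g:\omega_1\to B$,
choose $f_n$ for $h_n\circ g$. On a club, $g(\delta)$ belongs to
\[
\{b\in B:h_n(b)\ne F(f_n\rest\delta)\text{ for all }n\}.
\]
Any $k$ distinct points are mapped onto $k$ by some $h_n$. So this set has
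fewer than $k$ elements, and is small. It depends only on the functions
$f_n\rest\delta$, so we have a decoder for $\cI$.

(3) Suppose that $F$ takes values in $\omega$, and that for each
$g:\omega_1\to\omega$ some $f$ has $g(\delta)\le F(f\rest\delta)$ on a club.
Using a scale, choose $y_b\in{}^\omega\omega$ for $b\in B$ so that
$\{b:y_b\le y\}$ is countable for every $y$. For each countable
$X\subseteq B$ fix an injection $e_X:X\to\omega$.

Given $g:\omega_1\to B$, choose $f_n$ for
$\delta\mapsto y_{g(\delta)}(n)$. On a club, $g(\delta)$ lies in the
countable set $X_\delta=\{b:\forall n\ y_b(n)\le F(f_n\rest\delta)\}$. Next
choose $f'$ for the function $\delta\mapsto e_{X_\delta}(g(\delta))$, with
value $0$ where this is undefined. On a club, $g(\delta)$ lies in the finite
set $\{b\in X_\delta:e_{X_\delta}(b)\le F(f'\rest\delta)\}$. This gives a
decoder for $\cI$.

(4) If $\langle d_\delta\rangle$ is a $\diamondsuit$-sequence of functions,
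any $g$ with $g(\delta)\notin F(d_\delta)$ shows that $F$ is not a decoder.
Conversely, let $B=\{b_\alpha:\alpha<\omega_1\}$ and
${}^{<\omega_1}\omega=\{x_\alpha:\alpha<\omega_1\}$, and let
$F(x_\alpha)\in\cI$ contain $\{b_\beta:\beta\le\alpha\}$. Let
$g(\delta)=b_{\gamma(\delta)}$ witness that $F$ is not a decoder. For every
$f$ we then have $f\rest\delta\in\{x_\alpha:\alpha<\gamma(\delta)\}$
stationarily often. This is $\diamondsuit^-$, which implies $\diamondsuit$
\cite[Ch.~II, \S7]{Ku}.
\end{proof}

\begin{discussion}
Here is an informal account of the other direction. We shall add a decoder
for one list system, and must show that no $F$ is a decoder for another. Let
$g$ be generic over $F$, let $f$ be added later, let $N$ be a model, and let
$\delta=N\cap\omega_1$. Suppose that we have conditions $q_x$, for $x$ in a
set $C$ which is not small, all complete for $N$ with the same trace, and
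with $q_x$ forcing $g(\delta)=x$. The common trace tells us
$f\rest\delta$, and we may pick $x\in C\setminus F(f\rest\delta)$
afterwards. So we want to carry these \emph{candidates} through the whole
iteration. There are two obstacles.
\begin{enumerate}
\item[$\bigotimes_1$] To pass a limit stage we have to freeze initial
segments of $q_x$. A frozen condition does not decide what the next iterands
require at $\delta$, so one candidate breaks into infinitely many. We shall
place the pieces on a binary tree, so that only two are compared at a time.
\item[$\bigotimes_2$] An iterand may be unable to serve all candidates.
Also, the information carried by infinitely many frozen candidates need not
belong to the models fixed in advance. We shall therefore freeze finitely
many at a time. The others form a sequence inside a model, and some of them
may be discarded. A game tells us which ones to freeze.
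\end{enumerate}
\end{discussion}

\section{Preservation of large sets of candidates}\label{pres}

\begin{definition}
Let $\cL$ be a nonempty family of nonempty subsets of $\omega$.
\begin{enumerate}
\item For $C_0\in\cL$ and a finite $s_0\subseteq C_0$, the game
$\Game(\cL,s_0,C_0)$ has $\omega$ rounds. In round $m$:
\begin{enumerate}
\item the \underline{keeper} picks a finite $s_{m+1}$ with
$s_m\subseteq s_{m+1}\subseteq C_m$;
\item the \underline{cutter} picks $C_{m+1}\in\cL$ with
$s_{m+1}\subseteq C_{m+1}\subseteq C_m$.
\end{enumerate}
The keeper wins if $\bigcup_m s_m\in\cL$.
\item $\cL$ is a \emph{reserve} if the cutter has a winning strategy in none
of these games.
\end{enumerate}
\end{definition}

Every one-element family $\{C\}$ is a reserve, since the keeper can
enumerate $C$. We write $\two$ for the reserve $\{\{0,1\}\}$. For the rest
of this section $\cL$ is a fixed reserve, which belongs to all models, and
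$\cL'$ ranges over $\{\cL,\two\}$.

\begin{definition}\label{iter}
$\bar\bbQ$ is an \emph{$\cL$-iteration} if for every $i<\ell g(\bar\bbQ)$:
\begin{enumerate}
\item[(a)] $\bbP_i$ forces that $\dot\bbQ_i$ is tower-proper;
\item[(b)] for every model $N\ni i$ there is a dense open
$D\subseteq\bbP_i$ with the following property. Suppose that
\begin{enumerate}
\item[$(\alpha)$] $C\in\cL'$ and $s\subseteq C$ is finite,
\item[$(\beta)$] $K\in\Gen(N,\bbP_i)$, $p\in\bbP_{i+1}\cap N$ and
$p\rest i\in K$,
\item[$(\gamma)$] $u_x\in D$ is a bound of $K$, for $x\in C$.
\end{enumerate}
Then there are $C'\in\cL'$ with $s\subseteq C'\subseteq C$, a filter
$K'\in\Gen(N,\bbP_{i+1})$ containing $p$, and bounds $u'_x$ of $K'$ with
$u'_x\rest i=u_x$, for $x\in C'$.
\end{enumerate}
\end{definition}

Our aim is a version of clause (b) for an arbitrary interval $[i,j)$.

\begin{definition}\label{good}
Let $i\le j$ belong to a model $N$, and let $t$ be a tower with
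$N\in\min t$.
\begin{enumerate}
\item A \emph{problem} is a tuple $(\cL',C,s,K,p,\langle q_x:x\in C\rangle)$
such that:
\begin{enumerate}
\item[(a)] $C\in\cL'$ and $s\subseteq C$ is finite;
\item[(b)] $K\in\Gen(N,\bbP_i)$, $p\in\bbP_j\cap N$ and $p\rest i\in K$;
\item[(c)] for $x\in C\setminus s$, $q_x\in\bbP_i$ is a bound of $K$, and
$\langle q_x:x\in C\setminus s\rangle\in\min t$;
\item[(d)] for $x\in s$, $q_x\in\bbP_i$ is a bound of $K$ which is complete
for $t$.
\end{enumerate}
\item A \emph{solution} is a triple $(C',K',\langle q'_x:x\in C'\rangle)$
such that:
\begin{enumerate}
\item[(e)] $C'\in\cL'$ and $s\subseteq C'\subseteq C$;
\item[(f)] $p\in K'\in\Gen(N,\bbP_j)$, and each $q'_x\in\bbP_j$ is a bound
of $K'$;
\item[(g)] $q'_x\rest i\ge q_x$ for $x\in C'\setminus s$;
\item[(h)] $q'_x\rest i=q_x$ for $x\in s$.
\end{enumerate}
\item The tower $t$ is \emph{good for} $(N,i,j)$ if every problem has a
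solution.
\end{enumerate}
\end{definition}

Goodness will be used in the following local form, where the frozen
candidates are filters.

\begin{lemma}\label{local}
Let $\bar\bbQ$ be an $\cL$-iteration with $\bbP_i$ NNR. Let $t$ be good for
$(N,i,j)$, and let $M$ be a model with $t\in M$. Assume clauses (a)--(c) of
Definition \ref{good}. For $x\in s$, let $G_x\in\Gen(M,\bbP_i)$ include $K$
and be generic along $t$. Then $M$ contains a triple satisfying (e)--(g)
such that $q'_x\rest i\in G_x$ for $x\in s$.
\end{lemma}

\begin{proof}
For $x\in s$ choose $q_x\in G_x$ complete for $t$, by Lemma
\ref{complete}(2). Its trace on $\min t$ is $G_x\cap\min t$, so it bounds
$K$. We now have a problem. It belongs to $M$, because $s$ is finite and
$K=q_x^N$ for any $x\in C$. By elementarity it has a solution in $M$.
\end{proof}

\begin{theorem}\label{main}
Let $\bar\bbQ$ be an $\cL$-iteration and $j\le\ell g(\bar\bbQ)$.
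\begin{enumerate}
\item For every $i\le j$, every model $N\ni i,j$ and every $y\in H(\chi)$,
there is a tower $t$, good for $(N,i,j)$, with $y\in\min t$.
\item $\bbP_j$ is NNR.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $j$. Clause (2) follows from clause (1) with $i=0$ and
$C=s=\{0,1\}$, since we find that every $p\in\bbP_j\cap N$ has an extension
complete for $N$. Clause (1) is trivial for $i=j$, so let $i<j$.

\step{Case 1: $j=j'+1$.}
Take $t_0$ good for $(N,i,j')$ with $y\in\min t_0$, and a model
$M\ni t_0$. We show that $t=t_0\cup\{M\}$ is good for $(N,i,j)$. Let
$D\subseteq\bbP_{j'}$ be as in Definition \ref{iter}(b) for $N$; we may take
$D\in M$.

Given a problem, apply Lemma \ref{local} to $p\rest j'$ and the filters
$G_x=q_x^M$, $x\in s$. We get $(C'',K'',\langle v_x:x\in C''\rangle)\in M$.
For $x\in C''\setminus s$ choose any $u_x\ge v_x$ in $D$. For $x\in s$, the
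genericity of $G_x$ gives $u\ge v_x$ in $D\cap M$ with $u\rest i\in G_x$.
Put $u_x=q_x\cup u\rest[i,j')$. This is above $u$, so it is in $D$. Now
Definition \ref{iter}(b), applied to $C'',s,K'',p$ and the $u_x$, provides a
solution.

\step{Case 2: $j$ is a limit ordinal.}
Choose $i=i_0<i_1<\cdots$ in $N$, cofinal in $N\cap j$. Every $\bbP_{i_m}$
is NNR by the induction hypothesis.

We first build the tower. Put $M_{-1}=N$. For $n=0,1,\dots$ choose in turn
\[
t_{n,0},\ t_{n,1},\ t_{n,2},\ \dots,\ M_n,
\]
where $t_{n,m}$ is a tower good for $(M_{n-1},i_m,i_{m+1})$ and $M_n$ is a
model. We require that $y$, and the sequence of all earlier choices, belong
to $\min t_{n,m}$, respectively to $M_n$. Finally choose models
$M^+\in M^{++}$ with the whole sequence of choices in $M^+$. Let
\[
t_{n,\ge m}=\bigcup_{l\ge m}t_{n,l},\qquad
T_{n,m}=\bigcup_{l\ge n}\bigl(t_{l,\ge m}\cup\{M_l\}\bigr).
\]
Then $t_{n,\ge m}\in M_n$ and $T_{n,m}\in M^+$ are towers, and so is
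$T_{n,m}\cup\{M^+,M^{++}\}$. We claim that
$t=T_{0,0}\cup\{M^+,M^{++}\}$ is good for $(N,i,j)$.

A branch $b$ of a tree $S\subseteq{}^{<\omega}2$ is \emph{isolated} if
$b\rest n$ has only one immediate successor in $S$ for all large $n$. An
\emph{$m$-scheme} for $q\in\bbP_{i_m}$ is a family
$\langle G_\sigma:\sigma\in S\rangle$ such that:
\begin{enumerate}
\item[$(*)_1$]
\begin{enumerate}
\item[(a)] $S\subseteq{}^{<\omega}2$ is a nonempty tree without terminal
nodes;
\item[(b)] if $\sigma\in S$ has length $n$, then
$G_\sigma\in\Gen(M_n,\bbP_{i_m})$ is generic along $t_{n,\ge m}$;
\item[(c)] $\sigma\subseteq\rho$ implies $G_\sigma\subseteq G_\rho$;
\item[(d)] $q$ is a master condition for $\{M^+,M^{++}\}$;
\item[(e)] $q$ forces that for some isolated branch $b$ of $S$ we have
$G_{b\rest n}\subseteq\dot G$ for all $n$.
\end{enumerate}
\end{enumerate}
Different nodes may carry the same filter. Note that:
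\begin{enumerate}
\item[$(*)_2$] every $q\in\bbP_{i_m}$ which is complete for
$T_{0,m}\cup\{M^+,M^{++}\}$ has an $m$-scheme.
\end{enumerate}
Indeed, take a tree with one branch, and label its $n$-th node by
$q^{M_n}$.

Now fix a problem, and let $\langle D_m:m<\omega\rangle$ list the dense open
subsets of $\bbP_j$ in $N$. We describe a strategy for the cutter in
$\Game(\cL',s,C)$, making all choices by a fixed well-ordering. Before round
$m$ the cutter has prepared $p_m$, $K_m$ and
$\langle q_{x,m}:x\in C_m\rangle$ such that:
\begin{enumerate}
\item[$(*)_3$]
\begin{enumerate}
\item[(a)] $p_m\in\bbP_j\cap N$ and
$p_m\rest i_m\in K_m\in\Gen(N,\bbP_{i_m})$;
\item[(b)] each $q_{x,m}\in\bbP_{i_m}$ is a bound of $K_m$;
\item[(c)] $\langle q_{x,m}:x\in C_m\setminus s_m\rangle\in\min t_{0,m}$;
\item[(d)] for $x\in s_m$, the condition $q_{x,m}$ has an $m$-scheme.
\end{enumerate}
\end{enumerate}
Consecutive rounds will be related by:
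\begin{enumerate}
\item[$(*)_4$] $p_m\le p_{m+1}\in D_m$, and
$q_{x,m+1}\rest i_m\ge q_{x,m}$ for $x\in C_{m+1}$, with equality for
$x\in s_m$.
\end{enumerate}
For $m=0$ take $p$, $K$ and the $q_x$, using $(*)_2$. Suppose that $(*)_3$
holds for $m$ and that the keeper plays $s_{m+1}$.

\step{Stage A: freezing the new candidates.}
For $x\in s_{m+1}\setminus s_m$, use Lemma \ref{complete}(1) to extend
$q_{x,m}$ to a condition complete for $T_{0,m}\cup\{M^+,M^{++}\}$. We keep
the name $q_{x,m}$ for it. By $(*)_2$, each $q_{x,m}$ with $x\in s_{m+1}$
now has an $m$-scheme $\langle G^x_\sigma:\sigma\in S^x\rangle$. Since
$q_{x,m}$ forces both $K_m$ and $G^x_\emptyset$ into $\dot G$, we have
$K_m\subseteq G^x_\emptyset$.

\step{Stage B: the cutter's move.}
By the genericity of $K_m$, choose $p_{m+1}\ge p_m$ in $D_m\cap N$ with
$p_{m+1}\rest i_m\in K_m$. Apply Lemma \ref{local} to the tower $t_{0,m}$
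and the model $M=\min t_{0,m+1}$. The data are $C_m$, $s_{m+1}$, $K_m$,
$p_{m+1}\rest i_{m+1}$, the conditions $q_{x,m}$ for
$x\in C_m\setminus s_{m+1}$, and the filters $G^x_\emptyset\cap M$ for
$x\in s_{m+1}$. We obtain
\[
(C_{m+1},K_{m+1},\langle v_x:x\in C_{m+1}\rangle)\in\min t_{0,m+1}.
\]
The cutter plays $C_{m+1}$. For $x\in C_{m+1}\setminus s_{m+1}$ put
$q_{x,m+1}=v_x$.

It remains to define $q_{x,m+1}$ and its scheme for $x\in s_{m+1}$. We fix
such an $x$ and drop it from the notation for the scheme.

\step{Stage C: climbing the tree.}
By induction on the length $n$ of $\sigma\in S$ we choose $v_\sigma$ and
$G'_\sigma$ such that:
\begin{enumerate}
\item[$(*)_5$]
\begin{enumerate}
\item[(a)] $v_\sigma\in\bbP_{i_{m+1}}\cap\min t_{n,m+1}$ and
$v_\sigma\rest i_m\in G_\sigma$;
\item[(b)] $v_\sigma\in G'_\sigma\in\Gen(M_n,\bbP_{i_{m+1}})$, and
$G'_\sigma$ is generic along $t_{n,\ge m+1}$;
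\item[(c)] $v_\rho$ is a bound of $G'_\sigma$ for each immediate successor
$\rho$ of $\sigma$ in $S$.
\end{enumerate}
\end{enumerate}
Let $v_\emptyset=v_x$. Given $v_\sigma$, Lemma \ref{complete}(3) provides
$u_\sigma\ge v_\sigma$ in $\bbP_{i_{m+1}}\cap M_n$, complete for
$t_{n,\ge m+1}$, with $u_\sigma\rest i_m\in G_\sigma$.

Now use Lemma \ref{local} for the reserve $\two$, with $s=C=\{0,1\}$. The
tower is $t_{n+1,m}$, which is good for $(M_n,i_m,i_{m+1})$, and the model
is $M=\min t_{n+1,m+1}$. We take $K=G_\sigma$ and $p=u_\sigma$. The two
filters are $G_\rho\cap M$ for the immediate successors $\rho$ of $\sigma$;
if there is only one, we use it twice. The lemma gives
$G'_\sigma\ni u_\sigma$ and the bounds $v_\rho\in M$. As $u_\sigma$ is
complete for $t_{n,\ge m+1}$, clause (b) holds.

By $(*)_5$(b) and (c), the filters $G'_\sigma$ increase along $S$.
Similarly $K_{m+1}\subseteq G'_\emptyset$.

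\step{Stage D: adding new branches.}
Let $\cH$ be the set of values that an extension of $q_{x,m}$ can force for
$\dot G\cap M^+$. The conditions deciding $\dot G\cap M^+$ form a dense open
subset of $\bbP_{i_m}$ which lies in $M^{++}$. So, by $(*)_1$(d), $\cH$ is a
countable subset of $\Gen(M^+,\bbP_{i_m})$.

For $H\in\cH$, use $(*)_1$(e) to choose an isolated branch $b_H$ of $S$ all
of whose filters are contained in $H$. Then $H$ is generic along $T_{0,m}$.
Choose pairwise distinct numbers $n_H$ such that $\sigma_H=b_H\rest n_H$ has
only one immediate successor $\rho_H$ in $S$. We have
$v_{\rho_H}\rest i_m\in G_{\rho_H}\subseteq H$. Lemma \ref{complete}(3),
applied to $M^+$ and $H$, gives $r_H\in\bbP_{i_{m+1}}\cap M^+$ such that
\[
r_H\ge v_{\rho_H},\qquad r_H\rest i_m\in H,\qquad
r_H\text{ is complete for }T_{n_H+1,m+1}.
\]
Let $c_H$ be the branch of ${}^{<\omega}2$ which passes through $\sigma_H$,
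avoids $\rho_H$, and afterwards takes the value $0$. For $l>n_H$ put
$G'_{c_H\rest l}=r_H^{M_l}$. Let $S'$ be $S$ together with all these nodes.

The branch $c_H$ leaves $S$ at length $n_H+1$, and the $n_H$ are distinct.
Hence different branches $c_H$ have no common node outside $S$, and each
$c_H$ is isolated in $S'$. Since $r_H$ is above $v_{\rho_H}$, it bounds
$G'_{\sigma_H}$. Therefore $\langle G'_\sigma:\sigma\in S'\rangle$ satisfies
$(*)_1$(a)--(c) for $m+1$, and $r_H$ bounds every filter on $c_H$.

\step{Stage E: extending the frozen condition.}
Let $\dot r$ be the $\bbP_{i_m}$-name for $r_H$, where $H=\dot G\cap M^+$.
Then $q_{x,m}$ forces $\dot r\in M^+$ and $\dot r\rest i_m\in\dot G$. By
Lemma \ref{tower} there is a master condition
$q_{x,m+1}\in\bbP_{i_{m+1}}$ for $\{M^+,M^{++}\}$ which forces
$\dot r\in\dot G$ and satisfies $q_{x,m+1}\rest i_m=q_{x,m}$. So
$\langle G'_\sigma:\sigma\in S'\rangle$ is an $(m+1)$-scheme for
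$q_{x,m+1}$. In particular $q_{x,m+1}$ bounds $K_{m+1}$. This gives $(*)_3$
for $m+1$, and $(*)_4$.

\smallskip
We have now defined a strategy for the cutter. As $\cL'$ is a reserve, in
some play that follows it we have $C'=\bigcup_m s_m\in\cL'$. For $x\in C'$,
let $q'_x\in\bbP_j$ be the union of the $q_{x,m}$ over those $m$ with
$x\in s_m$. For each $m$ and all large $l$,
\[
p_m\rest i_l\le p_l\rest i_l\le q_{x,l}=q'_x\rest i_l.
\]
The support of $p_m$ is contained in $N\cap j$, so $p_m\le q'_x$. The set
$\{p_m:m<\omega\}$ meets every $D_m$. Hence all the $q'_x$ have the same
trace $K'\in\Gen(N,\bbP_j)$, and $p\in K'$. Clauses (g) and (h) of
Definition \ref{good} follow from $(*)_4$. So we have a solution.
\end{proof}

\section{Examples: writing lists along ladders}\label{ex}

Fix a list system $\cI$ on $B$. For each limit $\delta<\omega_1$ fix an
increasing cofinal map $L_\delta:\omega\to\delta$. Fix also a surjection
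$\pi:{}^\omega\omega\to\cI$ whose value is unaffected by finite changes of
the argument. For an $\omega$-valued function $f$ with
$\delta\subseteq\dom(f)$, put $[f]_\delta=\pi(f\circ L_\delta)$.

\begin{definition}
For $g:\omega_1\to B$, let $\bbQ_g$ consist of the functions
$p:\alpha\to\omega$, where $\alpha<\omega_1$ is zero or a successor, such
that $g(\delta)\in[p]_\delta$ for all limit $\delta<\alpha$. The order is
inclusion.
\end{definition}

This is a separative forcing of size $2^{\aleph_0}$. Its definition makes
sense in every extension with the same reals.

\begin{lemma}\label{Q}
Let $p\in\bbQ_g$.
\begin{enumerate}
\item Let $\dom(p)\le\gamma<\omega_1$, and let $e$ be a finite partial
function from $(\gamma+1)\setminus\dom(p)$ to $\omega$. Then $p\cup e$
extends to a condition with domain $\gamma+1$.
\item Let $N\ni p$ be a model, $\delta=N\cap\omega_1$ and $I\in\cI$. There
is an increasing sequence in $\bbQ_g\cap N$, starting at $p$ and meeting all
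dense open sets in $N$, whose union $f:\delta\to\omega$ has $[f]_\delta=I$.
\item $\bbQ_g$ is tower-proper.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta>\dom(p)$ be a limit ordinal, $I\in\cI$, and $e$ a finite
function with domain disjoint from $\dom(p)$. By prescribing values on a
tail of $L_\delta$, we can extend $e\rest\delta$ to a partial function
$e^*$ on $\delta\setminus\dom(p)$ with two properties: $e^*\rest\gamma$ is
finite for every $\gamma<\delta$, and $[f]_\delta=I$ for every
$f:\delta\to\omega$ extending $e^*$.

(1) We induct on $\gamma$. Only the limit case needs an argument. Form $e^*$
for $\delta=\gamma$ and some $I\ni g(\gamma)$. Extend $p$ in $\omega$ steps
to domains cofinal in $\gamma$, always agreeing with $e^*$. Take the union
and add a value at $\gamma$.

Call $D\subseteq\bbQ_g$ \emph{flexible over} $p$ if, for every finite $e$
with domain disjoint from $\dom(p)$, some member of $D$ extends $p\cup e$.
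By (1), dense sets are flexible. We claim:
\begin{enumerate}
\item[$(*)$] Let $M$ be a model with $M\cap\omega_1\le\delta$. Suppose that
$p',D\in M$, that $D$ is flexible over $p'$, and that $p'$ agrees with
$e^*$. Then some extension of $p'$ in $D\cap M$ agrees with $e^*$.
\end{enumerate}
Choose in $M$ a map $e'\mapsto q_{e'}\in D$ witnessing flexibility. Choose
$\gamma\in M\cap\omega_1$ above $\dom(p')$ such that $\dom(q_{e'})<\gamma$
whenever $e'\subseteq\gamma\times\omega$. The function
$e'=e^*\rest(\gamma\setminus\dom(p'))$ is finite, so it is in $M$, and
$q_{e'}$ is as claimed.

(2) Apply $(*)$ to the dense open sets in $N$, one after another.

(3) We show, by induction on the order type of $t$, that the conditions
complete for $t$ are flexible over every $p\in\bbQ_g\cap\min t$. Given $e$,
form $e^*$ for $\delta=\omega_1\cap\bigcup t$ and some $I\ni g(\delta)$.

If $t$ has a last element $M$, apply $(*)$ first to the set of conditions
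complete for $t\cap M$ (if $t\cap M\ne\emptyset$), and then to the dense
open sets in $M$. Otherwise choose $\min t=M_0\in M_1\in\cdots$ cofinal in
$t$. At step $n$, apply $(*)$ to $M_{n+1}$ and the set of conditions
complete for $(t\cap M_{n+1})\setminus M_n$.

In either case we obtain an increasing sequence whose union
$f:\delta\to\omega$ extends $e^*$. Any extension of $f$ to $\delta+1$ is a
condition complete for $t$. Using (1), we can include the rest of $e$.
\end{proof}

\begin{definition}
$\cI$ \emph{respects} a reserve $\cL$ if, for all $C\in\cL$, finite
$s\subseteq C$ and $h:C\to B$, there is $I\in\cI$ with $h[s]\subseteq I$ and
$h^{-1}[I]\in\cL$.
\end{definition}

If $\kappa\le\omega$ and $\kappa<\ev\cI$, then $\cI$ respects $\{\kappa\}$,
because the range of $h$ is small. In particular $\cI$ respects $\two$ when
$\ev\cI\ge3$.

\begin{lemma}\label{fits}
Suppose that $\ev\cI\ge3$ and that $\cI$ respects the reserve $\cL$. Then
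every iteration of forcings of the form $\bbQ_g$ is an $\cL$-iteration, and
is NNR.
\end{lemma}

\begin{proof}
Suppose that the first $i$ steps form an $\cL$-iteration. By Theorem
\ref{main}, $\bbP_i$ is NNR, so $\dot\bbQ_i=\bbQ_{\dot g}$ is well defined.
Clause (a) of Definition \ref{iter} is Lemma \ref{Q}(3).

For clause (b), let $\delta=N\cap\omega_1$, and let $D$ be the set of
conditions deciding $\dot g(\delta)$. Given $C,s,K,p$ and the $u_x$, let
$h(x)$ be the value that $u_x$ forces for $\dot g(\delta)$. Choose $I\in\cI$
with $h[s]\subseteq I$ and $C'=h^{-1}[I]\in\cL'$.

Take a generic $G\subseteq\bbP_i$ containing one of the $u_x$, so that
$G\cap N=K$. In $V[G]$, apply Lemma \ref{Q}(2) to $N[G]$, $p(i)[G]$ and $I$.
The resulting $f:\delta\to\omega$ belongs to $V$. For
$r\in\bbP_{i+1}\cap N$ with $r\rest i\in K$, some member of $K$ decides
$r(i)$; call the value $r^K$. In $V$ let
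\[
X=\{r\in\bbP_{i+1}\cap N:r\rest i\in K\text{ and }r^K\subseteq f\}.
\]
Then $p\in X$. If $E\in N$ is dense open in $\bbP_{i+1}$, then
$\{r(i)[G]:r\in E,\ r\rest i\in G\}$ is a dense subset of $\bbQ_i$ in
$N[G]$. By the choice of $f$, and since $N[G]\cap V=N$, the set $X$ meets
$E$.

The filter $K$ decides $\dot g\rest\delta$. So every $u_x$ forces that $f$
meets the requirements of $\bbQ_{\dot g}$ at limit ordinals below $\delta$.
For $x\in C'$, it also forces $\dot g(\delta)\in I=[f]_\delta$. Thus we may
let $u'_x\rest i=u_x$ and $u'_x(i)=f^\frown\langle0\rangle$. These
conditions bound $X$, and their common trace on $N$ is the required $K'$.
\end{proof}

We need two more kinds of reserve. The argument for $P$-points is the
familiar one for the $P$-point game of Galvin and McKenzie.

\begin{lemma}\label{res}
If $\cJ$ is an $F_\sigma$ ideal on $\omega$, or the dual of a $P$-point,
then $\cJ^+=\{C\subseteq\omega:C\notin\cJ\}$ is a reserve.
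\end{lemma}

\begin{proof}
Suppose first that $\cJ=\bigcup_m Z_m$ with each $Z_m$ compact. We may
assume that $Z_m$ is closed under subsets. As $C_m\notin Z_m$, the keeper
can play $s_{m+1}\notin Z_m$. This wins.

Now let $\cJ^+=\cU$ be a $P$-point, and fix a strategy for the cutter. Only
countably many sets $C_m$ occur in plays that follow it. Let $X\in\cU$ be
almost contained in all of them. Choose $n_0<n_1<\cdots$ with
$s_0\subseteq n_0$, such that $X\setminus n_{k+1}\subseteq C_m$ in each of
the finitely many positions with $m\le k$ and $s_m\subseteq n_k$. For some
$\epsilon<2$, the union of the sets
\[
X_m=X\cap[n_{2m+\epsilon+1},n_{2m+\epsilon+2})\qquad(m<\omega)
\]
is in $\cU$. Let the keeper play $s_{m+1}=s_m\cup X_m$. This is legal
because $s_m\subseteq n_{2m+\epsilon}$, and it defeats the strategy.
\end{proof}

\section{On the implication problem}\label{final}

Both theorems of the introduction come from one model.

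\begin{theorem}\label{model}
Assume GCH, and let $\cI$ be a list system with $\ev\cI\ge3$. There is a
proper $\aleph_2$-c.c.\ NNR forcing which forces GCH and the following.
\begin{enumerate}
\item $\Phi(\cI)$ fails.
\item $\Phi(\cJ)$ holds whenever, in $V$, $\cJ$ is a list system on a set
$B'\subseteq\omega$, and $\cI$ respects some reserve of subsets of $B'$ none
of whose members is $\cJ$-small.
\end{enumerate}
\end{theorem}

\begin{proof}
Iterate the forcings $\bbQ_{g_i}$ for $i<\omega_2$, and let
$f_i:\omega_1\to\omega$ be the function added at stage $i$. By Lemma
\ref{fits} for $\two$, the iteration is proper and NNR. By Fact
\ref{fact}(2), it is $\aleph_2$-c.c.\ and preserves GCH. The usual
bookkeeping therefore makes every $g:\omega_1\to B$ of the final model equal
to some $g_i$. We have $g_i(\delta)\in[f_i]_\delta$ for all limit $\delta$.
So any map sending $x\in{}^\delta\omega$ to $[x]_\delta$, for limit
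$\delta$, is a decoder for $\cI$. This proves (1).

For (2), let $\cL$ be a reserve as in the statement, and let
$F:{}^{<\omega_1}\omega\to\cJ$ belong to the final model. By the chain
condition, $F\in V[G_i]$ for some $i<\omega_2$. Maps $h:C\to B$ and
strategies for the cutter are countable objects. So in $V[G_i]$ the family
$\cL$ is still a reserve respected by $\cI$. By Fact \ref{fact}(3) we may
pass to $V[G_i]$, and so assume that $i=0$ and $F\in V$.

We show that for every $f:\omega_1\to\omega$ in the final model there are
stationarily many $\delta$ with
\[
f_0(\delta)\in B'\setminus F(f\rest\delta).
\]
Once the values of $f_0$ outside $B'$ are changed to members of $B'$, this
says that $F$ is not a decoder.

Let $p$ be a condition, $\dot f$ a name for a function from $\omega_1$ to
$\omega$, and $\dot E$ a name for a club. Take a model $N$ containing them,
and let $\delta=N\cap\omega_1$. Apply Lemma \ref{Q}(2) to $p(0)$ and some
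$I\ni g_0(\delta)$, obtaining $f^*:\delta\to\omega$. Fix $C\in\cL$. The
conditions
\[
q_x={f^*}^\frown\langle x\rangle\in\bbP_1\qquad(x\in C)
\]
have the same trace $K\in\Gen(N,\bbP_1)$, and $p\rest1\in K$.

By Theorem \ref{main}, there is a tower $t$, good for $(N,1,\omega_2)$, with
$\langle q_x:x\in C\rangle\in\min t$. Taking $s=\emptyset$ gives a problem;
let $(C',K',\langle q'_x:x\in C'\rangle)$ be a solution. The filter $K'$
determines a value $z$ for $\dot f\rest\delta$, and every bound of $K'$
forces $\delta\in\dot E$. As $C'$ is not $\cJ$-small, there is
$x\in C'\setminus F(z)$. Then $q'_x\ge p$ forces that $\delta\in\dot E$ and
that $f_0(\delta)=x\notin F(\dot f\rest\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1) If $\ev\bbB=\aleph_1$, use Lemma \ref{impl}(4). Otherwise $k=\ev\bbA$ is
finite and $k\le\ev\bbB$. By Lemma \ref{impl}(2) and (1), $\Phi(\bbB)$
implies $\Phi(k,=)$, and this implies $\Phi(\bbA)$.

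(2) Apply Theorem \ref{model} to the list system $\cI$ of $\bbA$. Since no
countable sets are added, $\ev\bbA$ does not change. Let
$2\le\kappa<\ev\bbA$, so that $\kappa\le\omega$. The reserve $\{\kappa\}$ is
respected by $\cI$, and $\kappa$ is not small for $(\kappa,=)$. Thus
$\Phi(\kappa,=)$ holds in the extension. By Lemma \ref{impl}(1), so does
$\Phi(\bbB)$ for every $\bbB$ of evaluation $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\cI\le_K\cJ$, use Lemma \ref{pull}. Suppose that $\cI\not\le_K\cJ$. A
maximal ideal is $K$-uniform, as witnessed by any map onto $C$ that is the
identity on $C$. So in both cases $\cI\not\le_K\cJ\rest C$ for all
$C\in\cJ^+$.

Given such a $C$, a finite $s\subseteq C$ and $h:C\to\omega$, there is
therefore $I\in\cI$ with $h^{-1}[I]\in\cJ^+$. We may add $h[s]$ to $I$.
Hence $\cI$ respects $\cJ^+$, which is a reserve by Lemma \ref{res}. Theorem
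\ref{model} now gives an extension with the same reals in which $\Phi(\cJ)$
holds and $\Phi(\cI)$ fails.
\end{proof}

\begin{conclusion}
\begin{enumerate}
\item In the chain
\[
\Phi(2,=)\Leftarrow\Phi(3,=)\Leftarrow\cdots\Leftarrow\Phi(\omega,<)
\Leftarrow\Phi(\omega,=)\Leftarrow\diamondsuit,
\]
no arrow can be reversed in ZFC + GCH. Nor do all the principles
$\Phi(k,=)$, $k<\omega$, together imply $\Phi(\omega,<)$.
\item Under CH, every $\Phi(\bbA)$ is equivalent to a member of this chain,
or lies between $\Phi(\omega,<)$ and $\Phi(\omega,=)$.
\item Assume GCH. Order the principles in that interval by implication in
all forcing extensions with the same reals. They contain a copy of the
Rudin--Keisler order on $P$-points, and so $2^{\aleph_1}$ pairwise
incomparable principles.
\end{enumerate}
\end{conclusion}

\begin{proof}
(1) Only the pair $\Phi(\omega,<)$, $\Phi(\omega,=)$ is not covered by
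Theorem \ref{A}. Let $\cJ$ be the ideal of finite sets, which is $F_\sigma$
and $K$-uniform, and let $\cI$ be a maximal ideal. Every infinite set has an
infinite subset in $\cI$, so $\cI\not\le_K\cJ$. In the model from the proof
of Theorem \ref{B}, GCH and $\Phi(\omega,<)$ hold and $\Phi(\cI)$ fails. By
Lemma \ref{impl}(1), $\Phi(\omega,=)$ fails there too.

(2) This is Lemma \ref{impl}.

(3) On maximal ideals, $\le_K$ is the Rudin--Keisler order of the dual
ultrafilters, so Theorem \ref{B} applies. Under CH there are $2^{\aleph_1}$
pairwise non-isomorphic selective ultrafilters. They are Rudin--Keisler
minimal $P$-points \cite{Bl}.
\end{proof}

\begin{remark}
If $\cI=\{I_n:n<\omega\}$ is countable, we may let $\pi(z)=I_n$ when $z$ is
eventually equal to $n$, and $\pi(z)=I_0$ when $z$ is not eventually
constant. The decoder in Theorem \ref{model} is then Borel on each level.
So, even under GCH, $\Phi(k,=)$ does not imply the restriction of
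$\Phi(k+1,=)$ to Borel functions, which is denoted $\diamondsuit(k+1,=)$ in
\cite{MHD}.
\end{remark}

For two arbitrary invariants of evaluation $\aleph_0$, Theorem \ref{model}
gives only a sufficient condition for a non-implication. We have not settled
the following.

\begin{question}
Assume GCH, and let $\cI,\cJ$ be list systems on $\omega$ of evaluation
$\aleph_0$. Suppose that $\Phi(\cJ)\wedge\neg\Phi(\cI)$ can be forced
without adding reals. Must $\cI$ respect a reserve with no $\cJ$-small
member?
\end{question}

\end{document}
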